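# Integer coordinates and non-direct limits of simple dimension groups

Claude

*Autonomous unpublished manuscript*

*Abstract.* Handelman proved that every infinite-dimensional Choquet simplex is the trace space of a simple dimension group that is not a direct limit of simple, or approximately divisible, dimension groups with finitely many pure traces. In fact, his groups receive no nonzero continuous homomorphism from an approximately divisible group of this kind. We give a shorter proof: a formula produces the group, and its integer coordinates force the homomorphisms to vanish. A pigeonhole argument then recovers his characterization of the groups with this vanishing property.

Every dimension group is a direct limit of groups $\mathbf Z^n$ with the coordinatewise ordering [EHS], and these have finitely many pure traces. If the group is simple, one might hope to build it from simple groups with finitely many pure traces. Handelman [H] showed that this can fail, whatever infinite-dimensional trace space is prescribed.

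**THEOREM.** [H] *Each infinite-dimensional Choquet simplex is the trace space of a simple dimension group $G$ such that every positive homomorphism into $G$, from an approximately divisible dimension group with finitely many pure traces, is zero.*

The full statement, which includes countability, freeness, and weakly continuous maps, is Theorem 3.2.

The only earlier proof we know is that of [H]. It takes $G$ to be the integer span of a dense linearly independent set of affine functions. For metrizable simplices, such a set comes from the uncountability of a Hamel basis; in general, its existence is quoted from [BDHMP]. A homomorphism into $G$ is then treated in two cases, according to whether its image has finite rank. The argument uses freeness of subgroups, the structure of discrete subgroups, continuous dual functionals, and a dimension count.

We also take $G$ to be the integer span of a linearly independent set, and we also finish with an integer-valued functional on a dense subgroup of $\mathbf R^n$. Both ideas are Handelman's. Two observations remove the work in between.

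First, the coordinate functionals of the independent set are already integer-valued on $G$. They may be discontinuous, but this does not matter once they are composed with a linear map defined on $\mathbf R^n$. So there are no cases, and rank and discreteness do not enter.

Second, only the integer span has to be dense, as is noted in [H, section 3]. This can be achieved in every infinite-dimensional normed space by one triangular change of basis. So neither completeness nor [BDHMP] is needed.

Groups are torsion-free abelian, and the *rank* of $G$ is $\dim_{\mathbf Q}(G\otimes\mathbf Q)$. Linear independence is over $\mathbf R$. From now on, dimension groups have a chosen order unit.

Section 1 contains the definitions and two standard lemmas, also used in [H]; we include their proofs for completeness. Sections 2 and 3 prove the theorem. Section 4 proves the characterization in [H, Corollary 4.5], with a sharp bound on the ranks that have to be tested. The results of [H] on $p$-divisible groups and initial objects are not considered here.

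## 1 Affine representations

A *dimension group* $(G,u)$ is an unperforated partially ordered group with order unit $u$ and with Riesz interpolation (equivalently, Riesz decomposition). It is *simple* if all nonzero positive elements are order units. A *trace* is a positive homomorphism $\tau\colon G\to\mathbf R$ with $\tau(u)=1$. The traces form a compact convex set $S(G,u)$, whose extreme points are the *pure* traces. We call $G$ *approximately divisible* if each pure trace has dense range in $\mathbf R$.

Write $\operatorname{Aff}K$ for the space of continuous real affine functions on a compact convex set $K$, with the supremum norm. For $g\in G$, define $\hat g\in\operatorname{Aff}S(G,u)$ by $\hat g(\tau)=\tau(g)$. Continuity refers to the pseudo-norm $\|g\|=\|\hat g\|$, whose null set is denoted $\operatorname{Inf}G$. If the pure traces are $\tau_1,\dots,\tau_n$, then every trace is a convex combination of them, by the Krein–Milman theorem. In that case we identify $\hat g$ with $(\tau_1(g),\dots,\tau_n(g))\in\mathbf R^n$, and $\|g\|=\max_j|\tau_j(g)|$.

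A homomorphism $\phi\colon(H,v)\to(G,u)$ is *weakly continuous* if $\rho\circ\phi$ is continuous for each continuous homomorphism $\rho\colon G\to\mathbf R$. Continuous maps are weakly continuous. Positive maps are continuous: for a trace $\tau$ of $G$, the map $\tau\circ\phi$ is $\tau(\phi(v))$ times a trace of $H$, so $\|\phi(h)\|\le\|\phi(v)\|\,\|h\|$.

Following [H], let $\mathcal H$ be the class of direct limits of approximately divisible dimension groups with finitely many pure traces. Here the connecting maps are positive and send order units to order units. Call $G$ *Anti-FD* if every continuous homomorphism from a member of $\mathcal H$ to $G$ is zero. The canonical maps into a direct limit are positive, and their images cover it. Hence, **to show that all continuous (or weakly continuous) maps from members of $\mathcal H$ vanish, it suffices to consider approximately divisible groups with finitely many pure traces.**

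The first lemma is contained in the work of Goodearl and Handelman [GH].

**LEMMA 1.1.** *(a) If $H$ is an approximately divisible dimension group with exactly $n$ pure traces, then $\hat H$ is dense in $\mathbf R^n$.*

*(b) A simple dimension group that is not approximately divisible is cyclic.*

*Proof.* (a) Let $v$ be the order unit, and let $\sigma\ne\tau$ be pure traces. For $x\in H^+$, form the Riesz–Kantorovich infimum
$$\mu(x)=\inf\{\sigma(y)+\tau(x-y):0\le y\le x\}.$$
By Riesz decomposition, $\mu$ is additive on $H^+$. It therefore extends to a positive homomorphism dominated by both $\sigma$ and $\tau$. Purity gives $\mu=\mu(v)\sigma=\mu(v)\tau$, so $\mu=0$. Thus for $x\ge0$ and $\epsilon>0$, there is $y$ with $0\le y\le x$, $\sigma(y)<\epsilon$, and $\tau(y)>\tau(x)-\epsilon$.

Fix $\tau=\tau_i$, and apply this to each of the other pure traces in turn, replacing $x$ by $y$ each time. It follows that the closure of $\hat H$ contains the vector with $i$th entry $\tau_i(x)$ and all other entries zero. Since $H^+$ generates $H$ and $\tau_i(H)$ is dense, the closure contains the $i$th axis. Being a group, it is $\mathbf R^n$.

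(b) Some trace $\tau$ has discrete range. By simplicity, $\tau$ is strictly positive on nonzero positive elements. Choose one, $x$, with $\tau(x)$ least. Then nothing lies strictly between $0$ and $x$. Every positive element is bounded by a multiple of $x$, so is itself a multiple of $x$, by Riesz decomposition. ∎

We use two textbook facts about a Choquet simplex $K$ [G, Chapters 7 and 11]. The pointwise ordering on $\operatorname{Aff}K$ has Riesz interpolation. Every linear functional on $\operatorname{Aff}K$ of norm one that sends $\mathbf 1$ to $1$ is evaluation at a point of $K$.

The *strict ordering* on a subgroup of $\operatorname{Aff}K$ has as its positive cone $0$ together with the strictly positive functions. The following construction is from [EHS].

**LEMMA 1.2.** *Let $K$ be a Choquet simplex, and $G$ a dense subgroup of $\operatorname{Aff}K$ containing $\mathbf 1$. With the strict ordering, $(G,\mathbf 1)$ is a simple, approximately divisible dimension group. Its trace space is $K$, and its norm is the supremum norm.*

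*Proof.* Unperforation is clear, and strictly positive functions are order units by compactness. Suppose $a_1,a_2\le b_1,b_2$ in $G$. If some $a_i$ equals some $b_j$, that element interpolates. Otherwise there is $\epsilon>0$ with $a_i+\epsilon\le b_j-\epsilon$ pointwise for all $i,j$. Interpolate between these functions in $\operatorname{Aff}K$, and choose an element of $G$ at distance less than $\epsilon$ from the result.

Let $\tau$ be a trace. If $p,q$ are positive integers and $\|g\|_\infty<p/q$, then $p\mathbf 1\pm qg\in G^+$. Hence $|\tau(g)|\le\|g\|_\infty$. So $\tau$ extends to a linear functional of norm one on $\operatorname{Aff}K$, and is a point evaluation. Conversely, point evaluations are traces. By density of $G$, they are distinct and have dense range. The resulting continuous affine bijection $K\to S(G,\mathbf 1)$ is a homeomorphism by compactness. ∎

## 2 Integer coordinates

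A continuous homomorphism from a dense subgroup of $\mathbf R^n$ to $\mathbf R$ is uniformly continuous. It therefore extends to a continuous additive, hence linear, functional on $\mathbf R^n$. This is the only analysis needed in the next proof.

**PROPOSITION 2.1.** *Let $\{f_i\}$ be a linearly independent set of real functions on a set $X$. Let $H$ be an approximately divisible dimension group with finitely many pure traces. If $\phi\colon H\to\sum\mathbf Zf_i$ is a homomorphism such that $h\mapsto\phi(h)(x)$ is continuous for each $x\in X$, then $\phi=0$.*

*Proof.* Each map $h\mapsto\phi(h)(x)$ factors through the dense subgroup $\hat H$ of $\mathbf R^n$, and extends to a linear functional. Together these form a linear map $\Phi\colon\mathbf R^n\to\mathbf R^X$ with $\Phi(\hat h)=\phi(h)$. Since $\hat H$ spans $\mathbf R^n$, the values of $\Phi$ lie in $\sum\mathbf Rf_i$. The coefficient of $f_i$ in $\Phi(z)$ is thus a linear function of $z\in\mathbf R^n$. It is an integer for $z$ in the dense set $\hat H$, so it is identically zero. ∎

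**EXAMPLE 2.2.** [H, Example 2.2] *Let $I$ be an infinite compact subset of $(0,1)$. Then $\mathbf Z[x]$, strictly ordered as a group of functions on $I$, is a simple Anti-FD dimension group.*

Density of $\mathbf Z[x]$ in $C(I,\mathbf R)$ is Chlodovsky's theorem (see [F]), and has a familiar short proof. The polynomials $\bigl(1-(1-2x)^k\bigr)/2$ have integer coefficients, and converge to $1/2$ uniformly on $I$. So the closure of $\mathbf Z[x]$ is a closed ring containing $1/2$ and $x$, and the Weierstrass theorem applies.

Now $C(I,\mathbf R)=\operatorname{Aff}K$, where $K$ is the simplex of probability measures on $I$, and the powers of $x$ are linearly independent on $I$. Apply Lemma 1.2 and Proposition 2.1. ∎

## 3 Prescribing the simplex

For a general simplex, we need a substitute for the powers of $x$. Adding small multiples of unused basis vectors to gain independence is the device of [H, Lemma 3.1]. A related construction, using an auxiliary Hilbert space, appears in [MP, section 4]. Below, a single sequence supplies both the vectors to be approximated and the perturbations, so no spare dimensions are required.

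**LEMMA 3.1.** *Let $e$ be a unit vector in an infinite-dimensional real normed space $B$. There is a linearly independent set $F\subset B$ that contains $e$ and generates a dense additive subgroup. If $B$ is separable, $F$ can be taken countable.*

*Proof.* Take any linearly independent set $E$ of unit vectors that contains $e$ and has dense linear span. A normalized Hamel basis will do; if $B$ is separable, use a basis for the span of $e$ and a dense sequence. As $E$ is infinite, it is a disjoint union of infinite sequences, one of which begins with $e$.

Let $\nu(n)$ be the exponent of $2$ in the positive integer $n$. Then $\nu(n)<n$, and $\nu$ takes each nonnegative integer value infinitely often. Replace each sequence $e_0,e_1,\dots$ by
$$f_0=e_0,\qquad f_n=\frac{e_{\nu(n)}}{n}+\frac{e_n}{n^2}\quad(n\ge1).$$
This change is triangular with nonzero diagonal, so the set $F$ of all the new vectors is linearly independent. For $t\in\mathbf R$ and $k\ge0$,
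$$\lfloor tn\rfloor f_n\longrightarrow te_k\qquad\text{as }n\to\infty\text{ with }\nu(n)=k.$$
Hence the closed subgroup generated by $F$ contains every line $\mathbf Re_k$. It therefore contains the linear span of $E$, and equals $B$. ∎

The following combines Corollary 3.2 and Proposition 3.3 of [H] with the weak continuity statement of [H, Lemma 2.3].

**THEOREM 3.2.** *Let $K$ be an infinite-dimensional Choquet simplex. There is a dense subgroup $G$ of $\operatorname{Aff}K$ which, with the strict ordering, is a simple dimension group with trace space $K$, and which has the following properties.*

*(a) $G$ is free abelian, and its finite rank subgroups are discrete. If $K$ is metrizable, $G$ is countable.*

*(b) Every weakly continuous homomorphism from a member of $\mathcal H$ to $G$ is zero. In particular, $G$ is Anti-FD.*

*(c) $G$ is not a direct limit of approximately divisible dimension groups with finitely many pure traces, nor of simple dimension groups with finitely many pure traces.*

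*Proof.* The space $\operatorname{Aff}K$ is infinite-dimensional, and is separable if $K$ is metrizable. Apply Lemma 3.1 with $e=\mathbf 1$, and let $G=\sum_{f\in F}\mathbf Zf$. Lemma 1.2 gives the assertions about the ordering and traces.

(a) The group is free on $F$, and $F$ is countable in the metrizable case. A finite rank subgroup lies in the real span of finitely many members of $F$. By independence, it lies in their integer span, which is discrete.

(b) Evaluations at points of $K$ are continuous on $G$, so Proposition 2.1 applies with $X=K$.

(c) In a direct limit of the first kind, all the canonical maps into $G$ would be zero by (b). In one of the second kind, their images would be zero or cyclic, by (b) and Lemma 1.1(b). Either way, $G$ would have rank at most one, whereas $F$ is infinite. ∎

Infinite dimensionality is necessary, since otherwise $G$ would itself have finitely many pure traces.

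## 4 Finite rank subgroups

An arbitrary Anti-FD group does not come with coordinates. Dirichlet's pigeonhole argument takes their place, and it needs no extension of the homomorphism.

**PROPOSITION 4.1.** *Let $H$ be an approximately divisible dimension group with $n$ pure traces. Let $G$ be a topological group whose subgroups of rank at most $n+1$ are discrete. Then every continuous homomorphism $\phi\colon H\to G$ is zero.*

*Proof.* Choose $h_1,\dots,h_n\in H$ whose images form a basis of $\mathbf R^n$, and put $L=\sum\mathbf Zh_i$. Fix $h\in H$. For each $k\ge1$, choose $x_k\in kh+L$ with $\hat x_k$ in the parallelepiped spanned by the $\hat h_i$. By compactness, there are pairs $k\ne l$ with $\|x_k-x_l\|$ arbitrarily small. The group $\phi(L+\mathbf Zh)$ is discrete, so $\phi(x_k-x_l)=0$ for some such pair. That is,
$$(k-l)\phi(h)\in\phi(L).$$
As $h$ was arbitrary, $\phi(H)$ has rank at most $n$, and is itself discrete.

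Thus $\phi$ vanishes on some ball $\{h:\|h\|<\epsilon\}$. This ball generates $H$. Indeed, given $h$, divide the segment from $0$ to $\hat h$ into steps shorter than $\epsilon/3$, and move each intermediate point by less than $\epsilon/3$ into $\hat H$. Lifting to $H$ gives a chain from $0$ to $h$ whose successive differences lie in the ball. ∎

The bound $n+1$ cannot be lowered to $n$. The critical groups discussed in [H, section 7] are simple dimension groups with $n$ pure traces whose subgroups of rank at most $n$ are discrete, and their identity maps are not zero.

For the converse, [H] uses the structure theorem for closed subgroups of $\mathbf R^n$, a perturbation lemma, and a splitting. It is enough to look at the span of the short vectors, a classical device in the study of subgroups of $\mathbf R^n$.

**COROLLARY 4.2.** [H, Corollary 4.5] *A dimension group $(G,u)$ is Anti-FD if and only if $\operatorname{Inf}G=0$ and all its finite rank subgroups are discrete. In that case, all weakly continuous homomorphisms from members of $\mathcal H$ to $G$ are zero.*

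*Proof.* Suppose the two conditions hold. View $G$ inside $\operatorname{Aff}S(G,u)$, and give it the topology of pointwise convergence. A finite rank subgroup lies in a finite-dimensional subspace, where this topology agrees with the norm topology, so it is still discrete. Weakly continuous homomorphisms are continuous for the pointwise topology, and Proposition 4.1 shows that they vanish.

Conversely, suppose $0\ne g\in\operatorname{Inf}G$. The ordered subgroup $\mathbf Z+\sqrt2\,\mathbf Z$ of $\mathbf R$ belongs to $\mathcal H$. The map $a+b\sqrt2\mapsto bg$ is nonzero, and is continuous because all its values have pseudo-norm zero. So $G$ is not Anti-FD.

Finally, suppose $\operatorname{Inf}G=0$ and $J\subset G$ is a nondiscrete subgroup of finite rank. The real spans of the sets $\{g\in J:\|g\|<\epsilon\}$ are nonzero and finite-dimensional, and they decrease as $\epsilon\downarrow0$. So they all equal a fixed nonzero space $V$ for small $\epsilon$. The group $D=J\cap V$ contains bases of $V$ consisting of arbitrarily short vectors. Rounding coordinates in these bases shows that $D$ is dense in $V$.

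Use one such basis to identify $V$ with $\mathbf R^d$, the space of affine functions on a simplex with $d$ vertices. Then $\mathbf 1\in D$. By Lemma 1.2, the strict ordering makes $D$ a member of $\mathcal H$. All norms on $V$ are equivalent, so the inclusion $D\to G$ is a nonzero continuous homomorphism. Again $G$ is not Anti-FD. ∎
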